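\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cu}{\operatorname{cup}}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\sub}[1]{\medskip\noindent{\it #1}\par\nobreak\medskip\noindent}

\begin{document}

\title[$C^*$-quantum groupoids for braided fusion categories]{Quasi-coassociative $C^*$-quantum groupoids for all unitary braided fusion categories}
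\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every unitary braided fusion category, and in particular every modular $C^*$-category, is the representation category of a finite-dimensional unitary coboundary weak Hopf $C^*$-algebra. This is a quantum groupoid with a multiplicative counit, an idempotent associator determined by the coproduct, an antipode, and an $R$-matrix whose Drinfeld coboundary is positive. Such algebras were constructed by Ciamprone and Pinzari for the fusion categories of $U_q(\mathfrak{sl}_N)$, and by Ciamprone, Giannone and Pinzari for the other Lie types. Without unitarity or braiding, we obtain a weak Hopf algebra in the same sense for every complex fusion category.

The dimensions of the irreducible representations can be prescribed: the necessary inequality $D(X\otimes Y)\le D(X)D(Y)$ becomes sufficient when it is strengthened by a factor depending only on the global dimension. The existence results extend to $C^*$-categories with infinitely many simple objects and growth at most $\exp(ar^\alpha)$, $\alpha<1$.
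\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a rigid tensor $C^*$-category with simple unit and a unitary braiding. If the braiding is an even symmetry, $\C$ is the representation category of a compact group \cite{DR1}. Doplicher and Roberts asked which group-like objects play this role in the braided case \cite[Sect.~7]{DR2}. Hopf algebras do not suffice, since the dimensions of the objects need not be integers.

Mack and Schomerus \cite{MS} proposed weak quasi-Hopf algebras, whose coproduct is neither unital nor coassociative. H\"aring-Oldenburg \cite{HO} showed that every braided fusion category comes from one. In his construction the coproduct is an arbitrary choice, and the associator has to be supplied as additional data. The coassociative weak Hopf algebras of \cite{BNS} also cover all fusion categories \cite{H}, but their counit is not multiplicative and their representations are tensored over a base algebra.

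Ciamprone and Pinzari \cite{CP} found a much more restrictive structure for the fusion categories of $U_q(\mathfrak{sl}_N)$, building on Wenzl's work \cite{W}. Their $C^*$-quantum groupoids have a multiplicative counit and an antipode, and the associator is the idempotent
\begin{equation}\label{assoc}
\Phi=(1\otimes\Delta)\Delta(I)\cdot(\Delta\otimes1)\Delta(I).
\end{equation}
Thus the coproduct alone determines the tensor category. Moreover, the inner product on a tensor product of representations is given by the coboundary matrix $\ov R$ of the $R$-matrix. Ciamprone, Giannone and Pinzari \cite{CGP} axiomatised these properties under the name of \emph{unitary coboundary weak Hopf $C^*$-algebras with compatible involution}, and constructed such algebras for all Lie types and levels. To our knowledge this is the most general existence theorem so far; see \cite{P} for a survey. We use the term weak Hopf algebra in the sense of \cite{CGP} throughout. In both papers, \eqref{assoc} is inherited from the coassociative Hopf algebra $U_q(\mathfrak g)$, of whose tilting category $\C$ is a quotient.

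Our purpose is to remove the quantum group from this result. We prove that \emph{every} unitary braided fusion category is the representation category of a unitary coboundary weak Hopf $C^*$-algebra with compatible involution, and that every complex fusion category is that of a weak Hopf algebra (Theorem \ref{fusion}). We also determine, up to a constant factor, the possible dimensions $D(X)$ of the irreducible representations. These must satisfy $D(\ov X)=D(X)$ and $D(X\otimes Y)\le D(X)D(Y)$. Conversely, if $\mu$ is the Frobenius--Perron dimension of $\C$, it suffices that $D(\ov X)=D(X)$ and
$$2^{60}\mu^4\,D(X\otimes Y)\le D(X)D(Y)\qquad\text{for all simple }X,Y\neq\one .$$
Finiteness of $\C$ is not essential. Theorem \ref{growth} and Corollary \ref{poly} cover infinite $C^*$-categories of sufficiently slow growth, among them the duals of compact metrizable groups and their products with unitary fusion categories.

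The proof starts from the Tannakian description in \cite{CGP}. It reduces the problem to finding trivalent tensors for which a few small diagrams evaluate to the same scalars as in $\C$. The difficulty is that one tensor occurs in many diagrams, and in several positions of the same diagram. We first solve a \emph{polarized} problem, in which each position has its own tensor. That problem becomes a triangular linear system. We then cut the representation spaces into blocks and place the polarized solutions on them along a hypergraph without short cycles, so that different solutions cannot interact. Compatibility with the involution is obtained by adding a reflected copy of each solution. Two ingredients are standard: the greedy construction of structures of large girth (cf.\ \cite{ES}), and the computation of the rank of a tensor network by routing qubits along disjoint paths (cf.\ \cite{CFSSM}).

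The results have some limitations. Our algebras are not canonical, and for quantum group categories they are far larger than those of \cite{CP,CGP}, which have the classical dimensions. As in \cite{CP}, the antipode need not be anticomultiplicative. We do not know whether the growth condition can be dropped for infinite categories, or whether the factor $\mu^4$ is needed.

Sections 2 and 3 recall the Tannakian formalism and the coboundary, and list the equations to be solved. In Sect.~4 we state a general existence criterion. Its proof takes up Sect.~5, on the polarized equations, Sect.~6, on the hypergraph, and Sect.~7, where the two are combined. In Sect.~8 we verify the criterion for fusion categories and for categories of slow growth.

\section{Weak tensor functors and weak Hopf algebras}

Throughout, $\C$ is a strict, semisimple, rigid, $\mathbb C$-linear tensor category with simple unit $\one$, finite-dimensional arrow spaces and at most countably many classes of simple objects. Let $\Lambda\ni\one$ be a set of representatives of these classes, and put $\Lambda^\times=\Lambda\setminus\{\one\}$. We write $XY$ for $X\otimes Y$. Left and right duals of $X\in\Lambda$ are isomorphic \cite{EGNO}, and $\ov X\in\Lambda$ denotes their representative. We fix $b_X\in\Hom(\one,X\ov X)$ and $e_X\in\Hom(\ov XX,\one)$ satisfying the zigzag identities
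$$(1_X\otimes e_X)(b_X\otimes1_X)=1_X,\qquad (e_X\otimes1_{\ov X})(1_{\ov X}\otimes b_X)=1_{\ov X}.$$
The scalars $\delta_X=e_{\ov X}b_X$ are nonzero by semisimplicity. After rescaling $b_X$ and $e_X$ we may assume $\delta_{\ov X}=\delta_X$.

\sub{a) Reconstruction}%
Let $D$ be a positive integer valued function on $\Lambda$ with $D(\one)=1$, extended additively to all objects. Choose spaces $V_X$ of dimension $D(X)$, with $V_\one=\mathbb C$. Let $\V$ be the functor $\V(\,\cdot\,)=\bigoplus_{T\in\Lambda}\Hom(T,\,\cdot\,)\otimes V_T$, so that $\V(X)=V_X$ for $X\in\Lambda$.

Consider natural maps $F_{X,Y}:\V(X)\otimes\V(Y)\to\V(XY)$ and $G_{X,Y}$ in the opposite direction, which are identities when $X$ or $Y$ is $\one$. For three objects $X,Y,Z$ put
$$F_l=F_{XY,Z}(F_{X,Y}\otimes1),\qquad F_r=F_{X,YZ}(1\otimes F_{Y,Z}),$$
$$G_l=(G_{X,Y}\otimes1)G_{XY,Z},\qquad G_r=(1\otimes G_{Y,Z})G_{X,YZ}.$$

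\begin{defn}[\cite{CGP}]
The pair $(F,G)$ is a \emph{weak tensor structure} on $\V$ if
\begin{equation}\label{wt}
F_{X,Y}G_{X,Y}=1,\qquad F_rG_l=1,\qquad F_lG_r=1 .
\end{equation}
\end{defn}

Let $\A=\prod_{X\in\Lambda}\End(V_X)$ be the algebra of natural endomorphisms of $\V$. If $\Lambda$ is infinite, tensor powers of $\A$ are understood as the corresponding direct products, and representations are finite direct sums of the $V_X$. By Tannakian reconstruction \cite{HO}, the first relation in \eqref{wt} makes $\A$ a weak quasi-bialgebra with
$$\Delta(a)_{X,Y}=G_{X,Y}\,a_{XY}F_{X,Y},\qquad\varepsilon(a)=a_\one,$$
associator $\Phi=G_rF_l$ and partial inverse $\Psi=G_lF_r$. Furthermore, $\V$ induces a tensor equivalence $\C\to\operatorname{Rep}(\A)$.

Put $P_l=(\Delta\otimes1)\Delta(I)$ and $P_r=(1\otimes\Delta)\Delta(I)$. A \emph{weak Hopf algebra} is a weak quasi-Hopf algebra with $\Phi=P_rP_l$ and $\Psi=P_lP_r$, whose antipode $S$ satisfies the quasi-Hopf axioms with $\alpha=\beta=I$. We recall from \cite{CGP} the following result, with its short proof.

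\begin{prop}\label{TK}
If $(F,G)$ is a weak tensor structure, then $\A$ is a weak Hopf algebra and $\Phi$, $\Psi$ are idempotent. Moreover $D(\ov X)=D(X)$ and $D(XY)\le D(X)D(Y)$.
\end{prop}

\begin{proof}
Since $P_l=G_lF_l$ and $P_r=G_rF_r$, relations \eqref{wt} give $P_rP_l=\Phi=\Phi^2$ and $P_lP_r=\Psi=\Psi^2$. The inequality holds because $F_{X,Y}$ is onto. Put
$$\cu_X=G_{X,\ov X}\V(b_X),\qquad \ca_X=\V(e_X)F_{\ov X,X}.$$
Naturality and \eqref{wt} give $(1\otimes\ca_X)(\cu_X\otimes1)=\V(1\otimes e_X)F_rG_l\V(b_X\otimes1)=1$, and likewise the other zigzag identity. So $\ca_X$ is a perfect pairing and $D(\ov X)=D(X)$.

Define an antiautomorphism $S$ by $\ca_X(a\xi\otimes\eta)=\ca_X(\xi\otimes S(a)\eta)$. The four antipode axioms are the identities
$$\ca_X\Delta(a)=\varepsilon(a)\ca_X,\qquad \Delta(a)\cu_X=\varepsilon(a)\cu_X,$$
$$(1\otimes\ca_X)\Phi(\cu_X\otimes1)=1,\qquad(\ca_X\otimes1)\Psi(1\otimes\cu_X)=1,$$
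which follow from naturality and $FG=1$.
\end{proof}

\sub{b) The equations}%
For $X,Y\in\Lambda^\times$, $T\in\Lambda$, $\phi\in\Hom(XY,T)$ and $\psi\in\Hom(T,XY)$, put
$$F^\phi=\V(\phi)F_{X,Y}:V_X\otimes V_Y\to V_T,\qquad G^\psi=G_{X,Y}\V(\psi):V_T\to V_X\otimes V_Y .$$
Conversely, any families of maps depending linearly on $\phi$ and $\psi$ define a pair $(F,G)$. If one of $X,Y,Z$ is $\one$, the last two relations in \eqref{wt} reduce to the first. Hence \eqref{wt} is equivalent to the following equations, for $X,Y,Z\in\Lambda^\times$ and $T,T',U,W\in\Lambda$. The first is
\begin{equation}\label{B}
F^\phi G^\psi=\V(\phi\psi),\qquad\psi:T\to XY,\quad\phi:XY\to T'.
\end{equation}
The second is
\begin{equation}\label{T}
F^{\phi'}(1\otimes F^\phi)(G^\psi\otimes1)G^{\psi'}=\V\big(\phi'(1\otimes\phi)(\psi\otimes1)\psi'\big),
\end{equation}
for $\psi':T\to UZ$, $\psi:U\to XY$, $\phi:YZ\to W$ and $\phi':XW\to T'$. The third is the \emph{mirror image} of \eqref{T}, obtained by reversing all tensor products. The right hand sides are scalars if $T=T'$ and vanish otherwise.

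We regard the left hand sides as diagrams with edges coloured by simple objects. A factor with a trivial colour is a multiple of a cup, a cap or an identity. The other factors are called \emph{vertices}. Note that $U=\one$ forces $T=Z$, and $W=\one$ forces $T'=X$. The equations therefore fall into three groups.

First, there are the equations without vertices. These are the zigzag identities for $\cu_X$ and $\ca_X$, coming from $U=W=\one$, and
\begin{equation}\label{loop}
\ca_{\ov X}\cu_X=\delta_X .
\end{equation}

Second, there are the \emph{null equations}, in which exactly one of $T,T'$ is $\one$. Their right hand side is $0$.

Third, there are nine \emph{shapes}, namely the five below and the mirror images of the last four. All colours in this list are nontrivial.
\begin{itemize}
\item[(i)] The \emph{bubble} $F^\phi G^\psi$.
\item[(ii)] The \emph{tetrahedron} $F^{\phi'}(1\otimes F^\phi)(G^\psi\otimes1)G^{\psi'}$.
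\item[(iii)] The \emph{$F$-bend} $F^{\phi'}(1\otimes F^\phi)(\cu_X\otimes1)$, with $\phi:\ov XT\to W$, $\phi':XW\to T'$.
\item[(iv)] The \emph{$G$-bend} $(1\otimes\ca_Z)(G^\psi\otimes1)G^{\psi'}$, with $\psi':T\to UZ$, $\psi:U\to T'\ov Z$.
\item[(v)] The \emph{theta} $\ca_{\ov X}(1\otimes F^\phi)(G^\psi\otimes1)\cu_{\ov Z}$, with $\psi:\ov Z\to XY$, $\phi:YZ\to\ov X$.
\end{itemize}
Shapes (iii), (iv) and (v) are the cases $U=\one$, $W=\one$ and $T=T'=\one$ of \eqref{T}. The legs coloured $T$ and $T'$ are called \emph{outer}, and all others \emph{inner}. A theta has no outer legs.

\section{Ribbon and coboundary structures}

In this section $\C$ is a $C^*$-category with a unitary braiding $c$, and $d$ is its intrinsic dimension. By \cite{LR,Mu} there is a unitary twist $\theta$ with $\theta_{XY}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$ and $\theta_{\ov X}=\theta_X$. It satisfies $c_{X,\ov X}\,r=\theta_X^{-1}\ov r$ for every standard solution $r:\one\to X\ov X$, $\ov r:\one\to\ov XX$ of the conjugate equations for $X\in\Lambda$.

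Choose square roots $\omega_X=\omega_{\ov X}$ of $\theta_X^{-1}$ with $\omega_\one=1$, and extend them to a natural automorphism. Drinfeld's coboundary \cite{D} is
$$\sigma_{X,Y}=c_{X,Y}(\omega_X^{-1}\otimes\omega_Y^{-1})\,\omega_{XY}.$$
It is unitary and natural, and it satisfies $\sigma_{X,\ov X}\,r=\ov r$ and
\begin{equation}\label{cactus}
\sigma_{Y,X}\sigma_{X,Y}=1,\qquad(1_Z\otimes\sigma_{X,Y})\sigma_{XY,Z}=(\sigma_{Y,Z}\otimes1_X)\sigma_{X,YZ}.
\end{equation}
For $\psi:T\to XY$ and $\phi:XY\to T$ put
$$\psi^\dagger=(\sigma_{X,Y}\psi)^*:YX\to T,\qquad\phi^\dagger=\sigma_{X,Y}\phi^*:T\to YX .$$
These operations are antilinear and mutually inverse. We use the same notation for maps between Hilbert spaces, with the flip $\Sigma$ in place of $\sigma$.

We take $b_X=r$ and $e_X=\ov r^{\,*}=b_X^\dagger$, and we arrange that $b_{\ov X}=\ov r$ when $\ov X\ne X$. Then $\delta_X=\delta_{\ov X}=\pm d(X)$. The $V_X$ are now Hilbert spaces, and $\V$ is a $*$-functor.

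\begin{lemma}\label{dag}
For arrows as in \eqref{B} and \eqref{T} respectively,
$$(\phi\psi)^*=\psi^\dagger\phi^\dagger,\qquad
\big(\phi'(1\otimes\phi)(\psi\otimes1)\psi'\big)^*=\psi'^\dagger(1\otimes\psi^\dagger)(\phi^\dagger\otimes1)\phi'^\dagger .$$
The mirror image of the second identity also holds, and so do the same identities for maps between Hilbert spaces.
\end{lemma}

\begin{proof}
The first identity is the unitarity of $\sigma$. By naturality, the right hand side of the second is
$$\psi'^*(\psi^*\otimes1)\,\big[\sigma_{XY,Z}^{-1}(1\otimes\sigma_{X,Y}^{-1})(\sigma_{Y,Z}\otimes1)\sigma_{X,YZ}\big]\,(1\otimes\phi^*)\phi'^*,$$
and the bracket is $1$ by \eqref{cactus}. The other cases are proved in the same way.
\end{proof}

Thus $\dagger$ takes each of the nine shapes to itself, except that it exchanges $F$-bends with $G$-bends.

\begin{defn}
A weak tensor structure is \emph{Hermitian} if $(G^\psi)^\dagger=F^{\psi^\dagger}$ for all $\psi$. Equivalently,
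\begin{equation}\label{herm}
\Sigma\,G_{X,Y}=F_{Y,X}^*\V(\sigma_{X,Y}).
\end{equation}
\end{defn}

By \cite{HO}, the braiding gives $\A$ the $R$-matrix $R=\Sigma G_{Y,X}\V(c_{X,Y})F_{X,Y}$ and the ribbon element $\omega^2$. The coboundary matrix is $\ov R=R(\omega^{-1}\otimes\omega^{-1})\Delta(\omega)$. Following \cite{CGP}, we call $\A$ a \emph{unitary coboundary weak Hopf $C^*$-algebra with compatible involution} when it has the properties in the next proposition. For infinite $\Lambda$, the $C^*$-algebra in question consists of the bounded elements of $\A$.

\begin{prop}\label{TKU}
Let $(F,G)$ be a Hermitian weak tensor structure. Then $\omega$ is unitary and central, $S(\omega)=\omega$, $\varepsilon(\omega)=1$, and
$$\Delta(a)^*=\Delta^{\rm op}(a^*),\quad S(a^*)=S(a)^*,\quad\Phi^*=\Phi_{321},\quad R^*=R_{21}^{-1},\quad\ov R\ge0,$$
where the inverse is a partial inverse. Give the tensor product of two $*$-representations the inner product $(\xi,\ov R\eta)$ on the range of $\Delta(I)$. Then $\V$ is a unitary braided tensor equivalence from $\C$ to the $*$-representations of $\A$.
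\end{prop}

\begin{proof}
The assertions on $\omega$ hold by its choice. By \eqref{herm},
$$F_{X,Y}^*=\Sigma G_{Y,X}\V(\sigma_{X,Y}),\qquad G_{X,Y}^*=\V(\sigma_{Y,X})F_{Y,X}\Sigma .$$
Substituting in $\Delta(a)^*=F^*a^*G^*$ gives the first relation. It implies $P_l^*=(P_r)_{321}$ and $P_r^*=(P_l)_{321}$, hence $\Phi^*=\Phi_{321}$. The same substitution gives
$$R^*=\Sigma G_{Y,X}\V(\sigma_{X,Y}c_{X,Y}^{-1}\sigma_{X,Y})F_{X,Y}=\Sigma G_{Y,X}\V(c_{Y,X}^{-1})F_{X,Y}=R_{21}^{-1}.$$
Since $\ca_X=\cu_X^\dagger$, the zigzag identities say that the matrix of $\cu_X$ in orthonormal bases is unitary. So $S$ is a transposition followed by a unitary conjugation, and it commutes with $*$. Finally,
$$\ov R=\Sigma G_{Y,X}\V(\sigma_{X,Y})F_{X,Y}=F_{X,Y}^*F_{X,Y}.$$
Hence $\ov R\geq0$, and $F_{X,Y}$ is unitary from the range of $\Delta(I)$, with the stated inner product, onto $\V(XY)$.
\end{proof}

\section{Admissible dimension functions}

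Let $\nu:\Lambda^\times\times\Lambda^\times\to[0,\infty)$ be a function which takes only finitely many values in each bounded interval. For $X,W\in\Lambda^\times$ put
$$\Ss(X,W)=\{(U,Z)\in\Lambda^\times\times\Lambda^\times:\ \nu(U,Z)\le\nu(X,W),\ \Hom(UZ,XW)\ne0\},$$
$$h(X,W)=\sum_{(U,Z)\in\Ss(X,W)}\dim\Hom(UZ,XW).$$

\begin{defn}
The function $D$ is \emph{admissible} if $D(\ov X)=D(X)$ and, for some $\nu$, all $h(X,W)$ are finite and
\begin{equation}\label{adm}
2^{60}\,h(X,W)^2\,D(UZ)\le D(X)D(W)\qquad\text{whenever }(U,Z)\in\Ss(X,W).
\end{equation}
\end{defn}

This condition depends only on the fusion rules, and it is invariant under reversal of the tensor product. The next three sections prove the following criterion.

\begin{thm}\label{main}
Let $D$ be admissible.
\begin{itemize}
\item[a)] The functor $\V$ has a weak tensor structure.
\item[b)] If $\C$ is a $C^*$-category with a unitary braiding and $D(X)\ge6d(X)$ on $\Lambda^\times$, then $\V$ has a Hermitian weak tensor structure.
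\end{itemize}
\end{thm}

Fix an admissible $D$. Put $N=2^{25}$, and for $X\in\Lambda^\times$ let $n_X=\lfloor\log_2(D(X)/4N)\rfloor$. Thus $2^{n_X}>2^{-28}D(X)$.

\begin{lemma}\label{size}
Let $X,W\in\Lambda^\times$ and $k=\lceil\log_2h(X,W)\rceil$.
\begin{itemize}
\item[a)] We have $0\le k\le\min(n_X,n_W)$.
\item[b)] If $(U,Z)\in\Ss(X,W)$, then $D(UZ)\le2^{n_X+n_W-2k}$. In particular $D(XW)\le2^{n_X+n_W}$.
\item[c)] If $T\in\Lambda^\times$ is a summand of $XW$, then each of $n_T,n_X,n_W$ is at most the sum of the other two.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=h(X,W)$. As $(X,W)\in\Ss(X,W)$, we have $h\ge1$ and $D(XW)\le D(X)D(W)$. If $T\in\Lambda$ is a summand of $XW$, then $W$ is a summand of $\ov XT$. So $D(W)\le D(X)D(T)\le D(X)D(XW)$, and \eqref{adm} gives $D(X)\ge2^{30}h$. Hence $2^{n_X}>4h>2^k$. The same holds for $W$, which proves a). For b), note that $2^{n_X+n_W-2k}>2^{-58}D(X)D(W)/h^2$. Part c) follows from $2^{n_T}\le D(T)\le D(XW)$, part b) and Frobenius reciprocity.
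\end{proof}

We put $H_X=H_{\ov X}=(\mathbb C^2)^{\otimes n_X}$, and call its tensor factors \emph{qubits}. The standard basis identifies $H_X$ with its dual.

\section{The polarized equations}

A \emph{polarized system} of one of the nine shapes assigns to each vertex position of that shape its own family of tensors. The tensor depends linearly on the arrow at that vertex, and on no other label of the diagram. An inner leg of colour $X$ carries $H_X$ instead of $V_X$, and cups and caps are replaced by the standard ones on $H_X$. The outer legs still carry $V_T$ and $V_{T'}$. The \emph{value} of the system at a labelling of the shape is the contraction of its tensors.

\begin{prop}\label{pol}
For each shape other than the two tetrahedra, there is a polarized system whose value at every labelling is the right hand side of the corresponding equation. For each tetrahedron, there are two polarized systems whose values add up to the right hand side.
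\end{prop}

The tetrahedra need a lemma. Fix bases of the spaces $\Hom(U,XY)$ and $\Hom(YZ,W)$. For $X,W,U,Z\in\Lambda^\times$, let $\Gamma^{XW}_{UZ}$ be the set of pairs of basis arrows $\psi:U\to XY$, $\phi:YZ\to W$, where $Y$ ranges over $\Lambda^\times$. By Frobenius reciprocity,
$$|\Gamma^{XW}_{UZ}|\le\dim\Hom(\ov XU,W\ov Z)=\dim\Hom(UZ,XW).$$
Given maps $B^\psi:H_U\to H_X\otimes H_Y$ and $C^\phi:H_Y\otimes H_Z\to H_W$, put
$$M^{\psi,\phi}=(1\otimes C^\phi)(B^\psi\otimes1):H_U\otimes H_Z\to H_X\otimes H_W .$$

\begin{lemma}\label{inj}
{\rm a)} There are families $B_1$, $C_1$ and maps $J_{U,Z}:\V(UZ)\to H_U\otimes H_Z$ such that, for every $(X,W)$, the map
$$\bigoplus_{(U,Z)\in\Ss(X,W)}\ \bigoplus_{(\psi,\phi)\in\Gamma^{XW}_{UZ}}\V(UZ)\longrightarrow H_X\otimes H_W$$
with components $M_1^{\psi,\phi}J_{U,Z}$ is injective.

{\rm b)} There are families $B_2$, $C_2$ and maps $K_{X,W}:H_X\otimes H_W\to\V(XW)$ such that, for every $(U,Z)$, the map
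$$H_U\otimes H_Z\longrightarrow\bigoplus_{(X,W)\in\Ss(U,Z)}\ \bigoplus_{(\psi,\phi)\in\Gamma^{XW}_{UZ}}\V(XW)$$
with components $K_{X,W}M_2^{\psi,\phi}$ is surjective.
\end{lemma}

\begin{proof}
a) Choose the countably many matrix entries of all the maps to be algebraically independent over $\mathbb Q$. The minors of the displayed map are integer polynomials in these entries. So it suffices to find, for each fixed $(X,W)$ separately, some choice which makes that map injective.

Let $k$ be as in Lemma \ref{size}, and put $p=n_X-k$, $q=n_W-k$. Write $H_X=H'_X\otimes(\mathbb C^2)^{\otimes k}$ and $H_W=H'_W\otimes(\mathbb C^2)^{\otimes k}$. At most $h(X,W)\le2^k$ arrows $\psi$ occur in the sum. Assign to them distinct basis vectors $\xi_\psi$ of $(\mathbb C^2)^{\otimes k}$, and do the same for the arrows $\phi$. We take
$$B^\psi=B_{U,Y}\otimes\xi_\psi,\qquad C^\phi=C_{Y,Z}\otimes\xi_\phi,$$
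where $B_{U,Y}:H_U\to H'_X\otimes H_Y$ and $C_{Y,Z}:H_Y\otimes H_Z\to H'_W$ are still to be chosen. Different summands are then mapped into independent subspaces. It is enough to arrange that each $(1\otimes C_{Y,Z})(B_{U,Y}\otimes1)$ which occurs has rank at least $D(UZ)$. Indeed, the range of a generic injection $J_{U,Z}$ will then meet the finitely many kernels trivially.

Let $f_0,f_1$ be the basis of $\mathbb C^2$. To \emph{wire} two qubits is to place the tensor $f_0\otimes f_0+f_1\otimes f_1$ on them. Define $B_{U,Y}$ in three steps. Wire the first $\min(n_U,p)$ qubits of $H_U$ to those of $H'_X$. Next, wire as many as possible of the $|n_U-p|$ qubits left over to the first qubits of $H_Y$. Finally, place $f_0$ on every remaining qubit. Define $C_{Y,Z}$ in the same way from $H_Z$ and $H'_W$.

We claim that in the composite, $\min(n_U+n_Z,\,p+q)$ input qubits are wired to output qubits. Unless $n_U-p$ and $n_Z-q$ have strictly opposite signs, the wires of the first step already achieve this. Suppose that $n_U>p$ and $n_Z<q$. By Lemma \ref{size} c) we have $q-n_Z\le n_Y$. So a further $\min(n_U-p,\,q-n_Z)$ wires pass through $H_Y$, and the total is as claimed. The remaining case is symmetric.

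The composite is the identity on these qubits tensored with a map on the other qubits. The latter map is nonzero, as its entry with all indices $0$ equals $1$. Hence the rank is at least $2^{\min(n_U+n_Z,\,p+q)}$, which is at least $D(UZ)$ by Lemma \ref{size} b).

b) The transpose of $M^{\psi,\phi}$ is again the contraction of two arbitrary tensors along $H_Y$, with the roles of $(X,W)$ and $(U,Z)$ exchanged. So the proof of a) applies to the transposed map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pol}]
Mirror images are treated by reversing the tensor product, so we consider the shapes (i)--(v). By Lemma \ref{size} b), there are injections $i_{X,Y}:\V(XY)\to H_X\otimes H_Y$. Let $\pi_{X,Y}$ be left inverses.

For the bubble take the tensors $i_{X,Y}\V(\psi)$ and $\V(\phi)\pi_{X,Y}$.

For the $F$-bend take $\V(\phi')\pi_{X,W}$ at the vertex $\phi'$. At the vertex $\phi$ take
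$$i_{X,W}\V\big((1\otimes\phi)(b_X\otimes1)\big):V_T\to H_X\otimes H_W,$$
regarded as a map $H_{\ov X}\otimes V_T\to H_W$.

For the $G$-bend take $i_{U,Z}\V(\psi')$ at $\psi'$. At $\psi$ take $\V\big((1\otimes e_Z)(\psi\otimes1)\big)\pi_{U,Z}$, regarded as a map $H_U\to V_{T'}\otimes H_{\ov Z}$.

For the theta, the value is the standard pairing of two vectors in $H_X\otimes H_Y\otimes H_Z$, and the right hand side is a bilinear form in $(\psi,\phi)$. Since $\dim\Hom(\ov Z,XY)\le D(XY)$, we can embed $\Hom(\ov Z,XY)$ in this space. The linear forms given by the arrows $\phi$ then extend to the whole space, linearly in $\phi$.

For the tetrahedron we use Lemma \ref{inj}. We look for maps $K'_{X,W}:H_X\otimes H_W\to\V(XW)$ and $J'_{U,Z}:\V(UZ)\to H_U\otimes H_Z$ such that
\begin{equation}\label{tri}
K'_{X,W}M_1^{\psi,\phi}J_{U,Z}+K_{X,W}M_2^{\psi,\phi}J'_{U,Z}=\V\big((1\otimes\phi)(\psi\otimes1)\big)
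\end{equation}
for all $(\psi,\phi)\in\Gamma^{XW}_{UZ}$. We proceed by induction on the values $t$ of $\nu$. Assume that $K'$ and $J'$ have been chosen on all pairs with $\nu<t$. For $\nu(U,Z)=t$, part b) of the lemma gives $J'_{U,Z}$ such that \eqref{tri} holds for all $(X,W)$ with $\nu(X,W)<t$. After that, for $\nu(X,W)=t$, part a) gives $K'_{X,W}$ such that \eqref{tri} holds for all $(U,Z)$ with $\nu(U,Z)\le t$. This solves \eqref{tri} in all cases. Extending $B_i$ and $C_i$ linearly, the two systems are
$$\big(J_{U,Z}\V(\psi'),\,B_1^\psi,\,C_1^\phi,\,\V(\phi')K'_{X,W}\big),\qquad\big(J'_{U,Z}\V(\psi'),\,B_2^\psi,\,C_2^\phi,\,\V(\phi')K_{X,W}\big).\qedhere$$
\end{proof}

We now have eleven polarized systems. Nine of them have outer legs and two do not.

\section{A configuration without short cycles}

Let $\Pp_0$ be a set of $N$ \emph{points} with an involution $p\mapsto\ov p$ without fixed points. Let $\Pp=\Pp_0\cup\{\infty\}$, with $\ov\infty=\infty$. The orbit $[p]=\{p,\ov p\}$ is called a \emph{site}. The points will index blocks of the spaces $V_X$. We write $F(l,r;o)$ for a vertex with inputs at the points $l,r$ and output at $o$. We write $G(l,r;o)$ for a vertex with input at $o$ and outputs at $l,r$.

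A \emph{cell} is one of the eleven polarized systems, together with a labelling of its vertices of the following form, according to its shape:
$$\begin{array}{ll}
\text{(i)}&G(x,y;t),\ F(x,y;t);\\
\text{(ii)}&G(u,z;t),\ G(x,y;u),\ F(y,z;w),\ F(x,w;t);\\
\text{(iii)}&F(\ov x,t;w),\ F(x,w;t);\\
\text{(iv)}&G(u,z;t),\ G(t,\ov z;u);\\
\text{(v)}&G(x,y;\ov z),\ F(y,z;\ov x).
\end{array}$$
For mirror shapes, the first two entries of each symbol are exchanged. Different letters denote points in different sites. All points lie in $\Pp_0$, except possibly the \emph{root} $t$.

\begin{lemma}\label{girth}
There is a family of cells with the following properties. It contains exactly one cell for each system with outer legs and each root $t\in\Pp$, and exactly one cell for each of the other two systems. Two distinct cells share at most one site. No three distinct cells meet pairwise in three distinct sites.
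\end{lemma}

\begin{proof}
We need $9(N+1)+2\le10N$ cells, each with at most five sites other than its root. We add them one at a time. Call a site \emph{full} if it has been used $200$ times other than as a root. Full sites will not be used in this way again, and there are at most $50N/200=N/4$ of them. Each site is the root site of at most $18$ cells, so it lies in at most $218$ cells.

Call two sites adjacent if they lie in a common cell already chosen. A ball of radius $2$ contains at most $1+1090+1090^2<1.2\cdot10^6$ sites. For a new cell, choose the non-root sites successively among the $N/2$ sites of $\Pp_0$. Avoid the full sites, and the balls of radius $2$ around the at most five sites of this cell fixed before. This is possible because $6\cdot10^6<N/4$. The sites of the new cell are at mutual distance at least $3$, so the last two properties persist.
\end{proof}

Fix such a family. The \emph{reflection} of $F(l,r;o)$ is $G(r,l;o)$, and conversely. The \emph{pieces} of a cell are its vertices and their reflections. The three distinct sites $[l],[r],[o]$ form the \emph{triple} of the piece, and $[o]$ is its \emph{apex}.

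A \emph{placement} of a diagram assigns to each vertex a piece with the same letter $F$ or $G$. The points at the two ends of each inner edge must be equal, or conjugate if the edge passes through a cup or a cap. Each cell has a \emph{defining} placement of its own shape, given by the list above. For a bend, the two vertices can also be taken in the opposite order, and we call this the \emph{interchanged} placement. Reflecting all pieces of a placement gives a placement of the shape obtained by applying $\dagger$.

\begin{lemma}\label{place}
The diagrams of the null equations have no placements. Every placement of one of the nine shapes is the defining or the interchanged placement of a cell, or the reflection of one of these.
\end{lemma}

\begin{proof}
We begin with three observations.

(1) Two pieces which share two sites have the same triple. Indeed, they belong to the same cell by Lemma \ref{girth}, and distinct triples of a cell share only one site.

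(2) If three vertices of a placement are pairwise joined by edges, these edges carry distinct sites. So the three pieces belong to one cell by Lemma \ref{girth}. By (1), their triples are all equal or all distinct.

(3) In a bubble or tetrahedral cell, pieces with the same triple have the same apex. We call the other cells \emph{bent}. A bent cell has only one triple, and exactly one of its sites, the \emph{axis}, is never an apex. It is $[x]$ in (iii), $[z]$ in (iv) and $[y]$ in (v). The axis is the first entry of every $F$-piece and the second entry of every $G$-piece. For mirror cells it is the other way round.

\emph{Null equations.} If the diagram has one vertex, two of its legs are joined to each other. This is impossible, as their sites are distinct. Otherwise the diagram has three vertices, two of which are joined by two edges. These two have the same triple by (1), so their third legs carry the same site. But both of these legs end at the remaining vertex, a contradiction.

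\emph{Bubbles.} The two pieces have the same triple, different letters, and the same first two entries. This excludes bent cells by (3). It also excludes tetrahedral cells, where a triple carries only a vertex and its reflection. In a bubble cell it leaves only the defining placement and its reflection.

\emph{Bends and thetas.} The two pieces have the same triple and different apexes. So the cell is bent, and the axis is the site which is the apex of neither piece. By the position of the axis, the cell is a mirror cell exactly when the shape is a mirror shape. In a bend the two pieces have conjugate points on the axis, and in a theta they have equal points. The same is true of two pieces with different apexes in a bend cell and in a theta cell, respectively. As the axis lies in $\Pp_0$, bends can only be placed in bend cells and thetas in theta cells. A bend cell has two pieces with each letter, which can be taken in two orders. A theta cell has two pairs consisting of a $G$-piece and an $F$-piece with different apexes. These are the placements in the statement.

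\emph{Tetrahedra.} By symmetry we treat shape (ii). Write the pieces as
$$v_1=G(u,z;t),\quad v_2=G(x,y;u),\quad v_3=F(y,z;w),\quad v_4=F(x,w;t').$$
Applying (2) to $v_1v_2v_3$ and $v_2v_3v_4$, we see that all four belong to one cell.

Suppose that all four triples are equal. The common triple is $\{[u],[y],[z]\}$, so $[t]=[y]$ and $[x]=[z]$. The apexes of $v_1$ and $v_2$ are $[y]$ and $[u]$, so the cell is bent with axis $[z]$. But $[z]$ is the second entry of $v_3$ and the first entry of $v_4$, contradicting (3).

Hence the triples of $v_1,v_2,v_3$ are distinct, and so are those of $v_2,v_3,v_4$. Those of $v_1$ and $v_4$ differ too, since otherwise $v_2$ would share two sites with $v_1$. So the cell is tetrahedral and each of its triples is used once. The apex of $v_2$ is a non-apex site of another triple. Therefore $v_2$ lies on the triple of the second or of the third vertex of the cell. This determines the triple of $v_1$, which contains the apex of $v_2$, and then those of $v_3$ and $v_4$. Each triple carries just one piece with each letter, so the pieces are those of the defining placement or of its reflection. The position of $u$ in $v_1$ shows that the cell is not a mirror cell.
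\end{proof}

\section{Construction of the weak tensor structure}

\sub{a) Cups and caps}%
For $X\in\Lambda^\times$ we write
$$V_X=\bigoplus_{p\in\Pp}V_{X,p},\qquad V_{X,p}=\mathbb C^2\otimes H_X\ \ (p\in\Pp_0),\qquad V_{X,\infty}=\mathbb C^{\kappa_X}.$$
Here $\kappa_X=D(X)-2N2^{n_X}\ge D(X)/2$. We call the factor $\mathbb C^2$ the \emph{flag}, and index its basis by $\epsilon=\pm1$. Thus $V_X$ has a basis of vectors $\beta=(p,\epsilon,a)$, with $a$ a basis vector of $H_X$, and $\beta=(\infty,j)$, with $1\le j\le\kappa_X$. In case b) of Theorem \ref{main} we take this basis to be orthonormal. Let $\ov\beta\in V_{\ov X}$ be $(\ov p,\epsilon,a)$ or $(\infty,\kappa_X+1-j)$, respectively.

Choose one point in each site of $\Pp_0$. Put $m_X(p,\epsilon,a)=1$ if $p$ is a chosen point, and $m_X(p,\epsilon,a)=\epsilon$ otherwise. Put $m_X(\infty,j)=s_X$ if $2j\le\kappa_X$, and $m_X(\infty,j)=1$ otherwise, where $s_X=s_{\ov X}\ne0$ is to be determined. Define $G^{b_X}=\cu_X$ and $F^{e_X}=\ca_X$ by
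$$\cu_X=\sum_\beta m_X(\beta)\,\beta\otimes\ov\beta,\qquad\ca_X(\ov\beta\otimes\beta')=m_X(\beta)^{-1}\delta_{\beta,\beta'} .$$
The zigzag identities hold. In the sum
$$\ca_{\ov X}\cu_X=\sum_\beta\frac{m_X(\beta)}{m_{\ov X}(\ov\beta)},$$
the vector $(p,\epsilon,a)$ contributes $\epsilon$, so these terms cancel. What remains is
$$\lfloor\kappa_X/2\rfloor(s_X+s_X^{-1})+(\kappa_X\bmod2).$$
We choose $s_X$ to make this equal to $\delta_X$, which gives \eqref{loop}. In case b), $\delta_X=\pm d(X)$ and $\kappa_X\ge3d(X)\ge d(X)+2$. Hence $|s_X|=1$, and therefore $\ca_X=\cu_X^\dagger$.

\sub{b) The vertices}%
Each vertex of a cell carries a family of tensors, which comes from the polarized system of the cell. We turn these into maps between the spaces $V_X$. On an outer leg we compose with the projection $E_t$ onto the block of the root $t$. On an inner leg of colour $X$ and label $p$ we tensor with a vector on the flag, or a covector for an input leg. The leg is then supported on $V_{X,p}$.

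The flag vector is $(1,0)$, supported on $\epsilon=1$, with one exception. Consider the edge of a bend cell which passes through the cup or cap. In the defining placement, the two flags on this edge are paired by a matrix $\operatorname{diag}(1,\eta)$ with $\eta=\pm1$. In the interchanged placement the points $p$ and $\ov p$ change sides, so the matrix is $\operatorname{diag}(1,-\eta)$. On the two ends of this edge we use the vectors $(1,1)$ and $\frac12(1,\eta)$.

With these choices, the flags contribute the factor $1$ to every defining placement and the factor $0$ to every interchanged placement. In particular, the defining placement of a cell with root $t$ evaluates to $E_t\,\lambda\,E_t$, where $\lambda$ is the value of its polarized system. For a theta cell it evaluates to $\lambda$.

For arrows with three nontrivial colours, let $F_0^\phi$ be the sum of the maps just defined over all $F$-vertices of all cells. Define $G_0^\psi$ likewise. These sums are finite and linear in the arrows.

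\begin{proof}[Proof of Theorem \ref{main}]
a) Take $F^\phi=F_0^\phi$ and $G^\psi=G_0^\psi$, together with the cups and caps above. The equations without vertices have been checked. In any other equation, expand the left hand side as a sum over assignments of vertices of cells to the vertices of the diagram. A term vanishes unless the blocks match along all inner edges, that is, unless the assignment is a placement. By Lemma \ref{place}, the null equations hold.

For one of the nine shapes, no reflected piece is present and the interchanged placements contribute $0$. So only the defining placements of cells of that shape remain. By Proposition \ref{pol}, the cells with root $t$ contribute $E_t\,\rho\,E_t$ in total, where $\rho$ is the right hand side. Since $\rho$ is a scalar if $T=T'$ and zero otherwise, the sum over $t\in\Pp$ is $\rho$. For a theta, the unique cell of that shape contributes $\rho$.

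b) Multiply the tensors at one vertex position of each of the eleven systems by $\frac12$, and form $F_0$ and $G_0$ as before. Put
$$F^\phi=F_0^\phi+\big(G_0^{\phi^\dagger}\big)^\dagger,\qquad G^\psi=G_0^\psi+\big(F_0^{\psi^\dagger}\big)^\dagger .$$
These maps are linear in the arrows and satisfy $(G^\psi)^\dagger=F^{\psi^\dagger}$. This relation also holds for cups and caps, because $e_X=b_X^\dagger$ and $\ca_X=\cu_X^\dagger$.

The blocks are mutually orthogonal, so the added terms are supported on the reflected pieces. Lemma \ref{place} again gives the null equations. Consider an equation of one of the nine shapes, with right hand side $\V(f)$. As in a), the unreflected placements contribute $\frac12\V(f)$. Applying $\dagger$ to all labels gives another equation, whose right hand side is $\V(f^*)$ by Lemma \ref{dag}. By the same lemma for Hilbert spaces, the reflected placements of the first equation contribute the adjoint of what the unreflected placements contribute to the second. This is $\frac12\V(f^*)^*=\frac12\V(f)$. By Lemma \ref{place} there are no other terms, so the equation holds.
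\end{proof}

\section{Fusion categories and categories of slow growth}

We write $|X|$ for the number of simple summands of an object $X$, counted with multiplicity.

\sub{a) Fusion categories}%
Here $d$ is the Frobenius--Perron dimension, which is the intrinsic dimension in the unitary case, and $\mu=\sum_{X\in\Lambda}d(X)^2$. Every braiding on a unitary fusion category is unitary \cite{G}.

\begin{thm}\label{fusion}
Let $\C$ be a complex fusion category. Let $D$ be a positive integer valued function on $\Lambda$ with $D(\one)=1$, $D(\ov X)=D(X)$ and
\begin{equation}\label{margin}
2^{60}\mu^4\,D(XY)\le D(X)D(Y),\qquad X,Y\in\Lambda^\times .
\end{equation}
For example, $D$ may be equal on $\Lambda^\times$ to any integer $n\ge2^{60}\mu^5$. Put $\A=\bigoplus_{X\in\Lambda}M_{D(X)}(\mathbb C)$.
\begin{itemize}
\item[a)] The algebra $\A$ has a weak Hopf algebra structure with $\operatorname{Rep}(\A)\simeq\C$ as tensor categories. Its associator is the idempotent \eqref{assoc}.
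\item[b)] If $\C$ is unitary and braided, $\A$ can be made a unitary coboundary weak Hopf $C^*$-algebra with compatible involution, in such a way that the equivalence is unitary and braided.
\end{itemize}
\end{thm}

\begin{proof}
Take $\nu(X,W)=D(X)D(W)$. Since $d\ge1$ on $\Lambda$,
$$h(X,W)\le\sum_{U,Z\in\Lambda}\dim\Hom(UZ,XW)=\sum_{U\in\Lambda}|\ov UXW|\le d(X)d(W)\sum_{U\in\Lambda}d(U)\le\mu^2 .$$
For $(U,Z)\in\Ss(X,W)$, condition \eqref{margin} now gives
$$2^{60}h(X,W)^2D(UZ)\le D(U)D(Z)\le D(X)D(W).$$
So $D$ is admissible. Taking $Y=\ov X$ in \eqref{margin} gives $D(X)\ge2^{30}\mu^2\ge6d(X)$. Both statements follow from Theorem \ref{main} and Propositions \ref{TK} and \ref{TKU}. The constant function satisfies \eqref{margin} because $D(XY)\le n|XY|\le n\mu$.
\end{proof}

\begin{rem}
By Proposition \ref{TK}, the condition $D(\ov X)=D(X)$ is necessary, and so is \eqref{margin} without the factor $2^{60}\mu^4$. Some factor is needed. Indeed, take a pointed category and $D=1$. Then the $F_{X,Y}$ are invertible scalars, and \eqref{wt} says that the $3$-cocycle of the category is a coboundary.
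\end{rem}

Neither coassociativity nor unitality of the coproduct can be added to Theorem \ref{fusion}.

\begin{prop}
If the coproduct defined by a weak tensor structure is coassociative or unital, then $\V$ is a fibre functor.
\end{prop}

\begin{proof}
If $\Delta$ is unital, then $G=F^{-1}$, and \eqref{wt} gives $F_l=F_r$. If $\Delta$ is coassociative, then $G_lF_l=G_rF_r$, and multiplying on the left by $F_r$ gives $F_l=F_r$. In that case, for $\xi\in\ker F_{X,Y}$ and $\eta\in V_{\ov X}$,
$$(\ca_X\otimes1)(\eta\otimes\xi)=\V(e_X\otimes1)F_l(\eta\otimes\xi)=\V(e_X\otimes1)F_r(\eta\otimes\xi)=0 .$$
As $\ca_X$ is a perfect pairing, $\xi=0$. So $F$ is invertible and associative in both cases.
\end{proof}

\sub{b) Infinite categories}%
Let $\C$ be a rigid tensor $C^*$-category with simple unit and intrinsic dimension $d$. A \emph{length} is a function $\ell:\Lambda\to\{0,1,2,\dots\}$ which vanishes exactly at $\one$, with $\ell(\ov X)=\ell(X)$ and $\ell(T)\le\ell(X)+\ell(Y)$ whenever $T$ is a summand of $XY$. As in \cite{BV}, its growth function is $\vol(r)=\sum_{\ell(X)\le r}d(X)^2$.

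\begin{thm}\label{growth}
Assume that $\vol(r)\le\exp(ar^\alpha)$ for all $r\ge1$, for some length and some $a>0$, $0<\alpha<1$. Then $\C$ is tensor equivalent to the representation category of a weak Hopf algebra $\prod_{X\in\Lambda}M_{D(X)}(\mathbb C)$. If $\C$ has a unitary braiding, this algebra can be chosen unitary coboundary with compatible involution, and the equivalence unitary and braided.
\end{thm}

\begin{proof}
Put $\gamma=1-\alpha$ and $A=30a/\gamma^3$, and for $X,W\in\Lambda^\times$ set
$$D(X)=2^{64}\big\lceil\exp(A\,\ell(X)^\alpha)\big\rceil,\qquad\nu(X,W)=\ell(X)^\alpha+\ell(W)^\alpha .$$
Since $d(X)^2\le\exp(a\,\ell(X)^\alpha)$, we have $D\ge6d$ on $\Lambda^\times$. It remains to check \eqref{adm}.

Let $(U,Z)\in\Ss(X,W)$. Let $m\le L$ be the lengths of $X$ and $W$, and $m'\le L'$ those of $U$ and $Z$. As $XW$ and $UZ$ have a common simple summand,
$$L\le m+m'+L',\qquad L'\le m'+m+L .$$
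Put $g=\nu(X,W)-(m'+L')^\alpha$. We use the subadditivity of $x\mapsto x^\alpha$ and the inequality $(x+y)^\alpha\le x^\alpha+y^\alpha-\gamma x^\alpha$ for $0<x\le y$. From $\nu(U,Z)\le\nu(X,W)$ and the two displayed inequalities we obtain, in this order,
$$g\ge\gamma m'^\alpha,\qquad g\le2m^\alpha,\qquad g\ge\gamma m^\alpha-2m'^\alpha .$$
The first and third give $g\ge\gamma^2m^\alpha/3$. The first and second give $m'\le r$, where $r=(2/\gamma)^{1/\alpha}m\ge m$.

For simple $U$ and $Z$, each simple summand $T$ of $UZ$ satisfies $d(Z)\le d(U)d(T)$ and $d(U)\le d(T)d(Z)$. Hence $|UZ|\le\min(d(U),d(Z))^2$. In particular $|XW|$ and $|UZ|$ are at most $\vol(r)$. For a fixed $T\in\Lambda$,
$$\sum_{\ell(U)\le r}\ \sum_{Z\in\Lambda}\dim\Hom(UZ,T)=\sum_{\ell(U)\le r}|\ov UT|\le\vol(r),$$
and similarly with $U$ and $Z$ exchanged. Therefore $h(X,W)\le2\vol(r)^2$. Also,
$$D(UZ)\le2^{65}\vol(r)\exp\big(A(m'+L')^\alpha\big).$$
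Since $\vol(r)^5\le\exp(10am^\alpha/\gamma)\le\exp(Ag)$, we conclude that
$$2^{60}h(X,W)^2D(UZ)\le2^{127}\exp\big(A\,\nu(X,W)\big)\le D(X)D(W).$$
Now apply Theorem \ref{main} and Propositions \ref{TK} and \ref{TKU}.
\end{proof}

\begin{cor}\label{poly}
The conclusions of Theorem \ref{growth} hold if $\Lambda$ is countable and every finitely generated subcategory of $\C$ has polynomial growth for its word length.
\end{cor}

\begin{proof}
Enumerate $\Lambda^\times$ as $X_1,X_2,\dots$. Let $\vol_j$ be the growth function of the subcategory generated by the $X_i$ and $\ov X_i$ with $i\le j$. Choose integers $0<r_1<r_2<\cdots$ such that $\vol_j(r)\le\exp\sqrt r$ for $r\ge r_j$. Give $X_j$ and $\ov X_j$ the weight $r_j$. Let $\ell(X)$ be the least total weight of a tensor product of generators containing $X$. This is a length. If $j$ is the largest index with $r_j\le r$, then $\vol(r)\le\vol_j(r)\le\exp\sqrt r$. For $r<r_1$ we have $\vol(r)=1$.
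\end{proof}

Duals of compact Lie groups have polynomial growth \cite{BV,DPR}. So the corollary applies to the dual of any compact metrizable group, and to its Deligne product with countably many unitary fusion categories.

\begin{thebibliography}{99}

\bibitem{BV} T. Banica, R. Vergnioux, \emph{Growth estimates for discrete quantum groups}, arXiv:math/0611232.

\bibitem{BNS} G. B\"ohm, F. Nill, K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra 221 (1999).

\bibitem{CGP} S. Ciamprone, M. V. Giannone, C. Pinzari, \emph{Unitary coboundary weak quasi-Hopf algebras in the Kazhdan--Lusztig--Finkelberg theorem}, arXiv:2101.10016.

\bibitem{CP} S. Ciamprone, C. Pinzari, \emph{Quasi-coassociative $C^*$-quantum groupoids of type $A$ and modular $C^*$-categories}, arXiv:1506.02619.

\bibitem{CFSSM} S. X. Cui, M. H. Freedman, O. Sattath, R. Stong, G. Minton, \emph{Quantum max-flow/min-cut}, J. Math. Phys. 57 (2016).

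\bibitem{DPR} A. D'Andrea, C. Pinzari, S. Rossi, \emph{Polynomial growth of discrete quantum groups, topological dimension of the dual and $*$-regularity of the Fourier algebra}, arXiv:1602.07496.

\bibitem{DR1} S. Doplicher, J. E. Roberts, \emph{A new duality theory for compact groups}, Invent. Math. 98 (1989).

\bibitem{DR2} S. Doplicher, J. E. Roberts, \emph{Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics}, Comm. Math. Phys. 131 (1990).

\bibitem{D} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).

\bibitem{ES} P. Erd\H os, H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

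\bibitem{G} C. Galindo, \emph{On braided and ribbon unitary fusion categories}, Canad. Math. Bull. 57 (2014).

\bibitem{HO} R. H\"aring-Oldenburg, \emph{Reconstruction of weak quasi Hopf algebras}, J. Algebra 194 (1997), arXiv:q-alg/9504001.

\bibitem{H} T. Hayashi, \emph{A canonical Tannaka duality for finite semisimple tensor categories}, arXiv:math/9904073.

\bibitem{LR} R. Longo, J. E. Roberts, \emph{A theory of dimension}, K-Theory 11 (1997).

\bibitem{MS} G. Mack, V. Schomerus, \emph{Quasi Hopf quantum symmetry in quantum theory}, Nuclear Phys. B 370 (1992).

\bibitem{Mu} M. M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).

\bibitem{P} C. Pinzari, \emph{The braided Doplicher--Roberts program and the Finkelberg--Kazhdan--Lusztig equivalence: a historical perspective, recent progress, and future directions}, arXiv:2602.08348.

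\bibitem{W} H. Wenzl, \emph{$C^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. 11 (1998).

\end{thebibliography}

\end{document}
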